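# Long crossing arcs in alternating knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that every crossing arc in a reduced alternating diagram of a hyperbolic knot has length at most $\log 8$. We show that this is false. We construct infinitely many alternating knots with a crossing arc longer than $\log 9.6$ with respect to the maximal cusp, and longer than $\log 16$ with respect to the cusp with unit meridian.

## 1. Overview

Every crossing of a knot diagram determines a crossing arc, which joins the understrand to the overstrand. If the knot is hyperbolic and the diagram is reduced and alternating, this arc is homotopic to a geodesic ([TT]). Once a cusp neighborhood is chosen, a lift of the geodesic to $\mathbb H^3$ joins two horoballs, and the distance between them is called the *length* of the arc. It is natural to ask how long a crossing arc can be.

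The survey of Futer, Kalfagianni and Purcell records the conjecture that the length is never greater than $\log 8$ ([FKP], Section 5). In this note we disprove it. Two choices of cusp are in common use: the maximal cusp, and the smaller one on which the meridian has length 1. Our knots have a crossing arc longer than $\log 9.6$ for the first choice, and longer than $\log 16$ for the second (Theorem 5.1). We do not decide whether some larger universal bound exists.

The conjecture belongs to a line of work that reads geometry from an alternating diagram. Sakuma and Weeks proposed that crossing arcs are edges of the canonical decomposition ([SW]), and Tsvietkova gave conditions under which they are isotopic to simple geodesics ([Ts]). Their lengths matter because many distinct short arcs force a large cusp. Lackenby and Purcell found such arcs on certain immersed surfaces, and deduced that the cusp volume of an alternating knot is bounded below linearly in the twist number ([LP]). Crossing arcs were expected to serve the same purpose, and the constant $\log 8$ was supported by computer experiments of Thistlethwaite and Tsvietkova.

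Our first step resembles the approach of [Ts]. There, the diagram labels of [TT] are not computed from a known hyperbolic structure. They are given first, a picture in upper half-space is drawn from them, and inequalities guarantee that the picture bounds a properly embedded polyhedron. We build a polyhedron for a part of a diagram, with two crossings and four holes. Because of the holes, the crossing label is a free parameter, and we can take it to be small. It then remains to find alternating tangles that fill the holes and force nearly this value of the label.

The tangles come from the fully augmented links of Agol and D. Thurston ([La], [P]), and we control them by adapting the circle packing argument of Rodin and Sullivan ([RS]). The principle behind this step, that a wide collar around a totally geodesic boundary makes the skinning map nearly constant, appears for closed boundaries in work of Kent ([Ke]).

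Section 2 fixes the terminology and relates labels to lengths. In Section 3 we build the polyhedron and choose its label. In Section 4 we construct the tangles, and in Section 5 we assemble the knots. Section 6 compares them with a familiar example.

## 2. Crossing labels and conformal boundaries

Suppose that the complement of a link or tangle has a hyperbolic structure in which the meridians are parabolic. An arc $\alpha$ with both ends on the strands determines two meridians, one at each end, based along $\alpha$. If their holonomies have distinct fixed points, we may conjugate them to
$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\ \rho&1\end{pmatrix},\qquad \rho\ne0 .$$
We call $w=1/\rho$ the *label* of $\alpha$. For a crossing arc, it is the crossing label of [TT] up to sign. We only use $|w|$. Since $\rho=\operatorname{tr}AB-2$, it depends continuously on the holonomy.

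**Lemma 2.1.** Let $\alpha,\alpha'$ be arcs with labels $w,w'$ in the complement of a hyperbolic knot. The length of $\alpha$ is $\log(1/|w|)$ for the cusp with unit meridian, and is at least $\log|w'/w|$ for the maximal cusp.

**Proof.** Take the cusp on which the meridian has length $\ell$. The horoball at $\infty$ has height $1/\ell$. The map $z\mapsto 1/(\rho z)$ conjugates $B$ to $A$, so the horoball at $0$ has diameter $\ell|w|$. Hence $\alpha$ has length $-\log(\ell^2|w|)$. For the maximal cusp, distinct horoballs have disjoint interiors. The same formula applied to $\alpha'$ therefore gives $\ell^2\le 1/|w'|$. $\Box$

Our Conway spheres bound small balls centered on the projection sphere. Each has four punctures, lying on the circle in which it meets the projection sphere. Its *square structure* is the point of its Teichmüller space obtained by identifying it with $\widehat{\mathbb C}-\{\pm1,\pm i\}$, so that this circle becomes the unit circle.

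We use the following standard facts (see [Mc], [Ka]). Consider a geometrically finite hyperbolic 3-manifold whose boundary subgroups are quasi-Fuchsian. Its quasiconformal deformations are parameterized continuously by the Teichmüller space of its conformal boundary. Each boundary subgroup uniformizes two Riemann surfaces, one of which is the corresponding component of the conformal boundary. Recording the other surface defines the *skinning map*, which is continuous. We suppress the reversal of orientation in the notation.

**Gluing criterion** (Thurston, using Maskit's combination theorems)**.** Let two such manifolds, possibly disconnected, be glued along their entire conformal boundaries. Suppose that the conformal boundary of each is the skinning image of that of the other. Then the union has a complete hyperbolic structure of finite volume, whose holonomy restricts to the given holonomies of the pieces.

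## 3. A polyhedron with a prescribed crossing label

Take the unit sphere in $S^3=\mathbb R^3\cup\{\infty\}$ as the projection sphere. The coordinate planes meet it in three great circles $X,Y,Z$, where $Z$ is the equator. Push $X$ slightly outward near the two poles, so that it crosses over $Y$ at both. Remove four small open balls centered at the points where $Z$ meets $X\cup Y$, and then remove what is left of $X,Y,Z$. Denote the resulting manifold by $N$. Its boundary consists of four Conway spheres.

We make these choices symmetrically, so that $N$ is invariant under the reflections in the coordinate planes. Consider the part $N_0$ of $N$ in one closed octant. The quarter-plane containing an arc of $X$ is divided into an outer face $X^+$ and an inner face $X^-$. Define $Y^\pm$ and $Z^\pm$ in the same way. The pairs of faces that share an edge are
$$X^+Y^+,\quad X^-Y^+,\quad X^-Y^-,\quad X^+Z^+,\quad X^-Z^-,\quad Y^+Z^+,\quad Y^-Z^- .\tag{1}$$
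The edge $X^-Y^+$ is the crossing arc. There are two vertices, $X^+Y^+Z^+$ and $X^-Y^-Z^-$. The rest of $\partial N_0$ consists of two lunes, each a quarter of a Conway sphere.

Now prescribe a number $w\in(0,1/8)$, and put
$$s=\sqrt{w/2},\qquad z_0=s(1+i),\qquad r_+=|z_0-i/2|,\qquad c=\frac{s}{1-2s},\qquad r_-=2c\,r_+ .$$
To the six faces we assign the following lines and circles in $\mathbb C$, and the hyperbolic planes above them:
$$\begin{array}{lll}
X^+:\ \operatorname{Im}z=\tfrac12, & Y^+:\ \operatorname{Re}z=0, & Z^+:\ |z-i/2|=r_+,\\[2pt]
X^-:\ \operatorname{Im}z=0, & Y^-:\ |z-w|=w, & Z^-:\ |z-c|=r_- .
\end{array}$$
Let $\Pi_w$ be the part of $\mathbb H^3$ that lies over the half-strip $\{\operatorname{Re}z\ge0,\ 0\le\operatorname{Im}z\le\frac12\}$ and outside the three hemispheres.

**Lemma 3.1.** Eight copies of $\Pi_w$ form a geometrically finite hyperbolic structure on $N$, with parabolic meridians and quasi-Fuchsian boundary subgroups. The labels of the two crossing arcs have modulus $w$.

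**Proof.** The point $z_0$ lies on the segment from $i/2$ to $c$, and $Z^+,Z^-$ are externally tangent there. The involution $J(z)=iw/z$ exchanges $X^+$ with $Y^-$, and $X^-$ with $Y^+$. It fixes $z_0$ with derivative $-1$. Thus $J(Z^+)$ is orthogonal to the real axis and tangent to $Z^+$ at $z_0$, and so $J(Z^+)=Z^-$.

It follows that the seven pairs in (1) are orthogonal. The pairs $X^\pm$, $Y^\pm$, $Z^\pm$ are tangent at $\infty$, $0$, $z_0$ respectively. Since $0<s<1/4$, we have $r_-<r_+<1/2$ and $w<1/2$. So the pairs $X^+Z^-$, $X^-Z^+$, $X^+Y^-$ are disjoint. Applying $J$, so are $Y^-Z^+$ and $Y^+Z^-$. This accounts for all fifteen pairs.

The disks bounded by $Z^+$ and $Z^-$ contain the points $i/2$ and $2w=J(i/2)$ respectively, and $\Pi_w$ has a finite vertex above each. These two disks cut the part of the half-strip outside $Y^-$ into two quadrilaterals, exchanged by $J$. Hence $\Pi_w$ is an embedded right-angled polyhedron with the same pattern of faces as $N_0$. The three points of tangency correspond to the three removed arcs, and the two quadrilaterals at infinity correspond to the lunes.

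Glue eight copies of $\Pi_w$ as the eight octants are glued. By the Poincaré polyhedron theorem, this gives a geometrically finite structure on $N$. In each quadrilateral, consecutive sides are orthogonal or tangent, and opposite sides lie on disjoint circles. The reflections in its sides therefore generate a quasi-Fuchsian reflection group, which contains the boundary subgroup with finite index.

The meridian of $X$ is the product of the reflections in $X^\pm$, namely $z\mapsto z+i$. The meridian of $Y$ is its conjugate by $J$, namely $z\mapsto z/(1+z/w)$. Hence $|\rho|=1/w$. The two poles are exchanged by a symmetry. $\Box$

The main result of this section locates the square structure in this family.

**Proposition 3.2.** In the hyperbolic structure on $N$ whose four conformal boundary components are square, the crossing labels have modulus less than $1/16$.

Let $Q_w$ be the unbounded quadrilateral at infinity of $\Pi_w$. Its sides, in cyclic order, lie on $X^+,Z^+,Z^-,X^-$. Its vertices are $\infty$, $r_++i/2$, $z_0$ and $c+r_-$. Denote by $m(w)$ the modulus of the family of curves in $Q_w$ that join the side $Z^-$ to the opposite side $X^+$.

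**Lemma 3.3.** $m(1/16)>1$.

**Proof of Lemma 3.3.** Put $a=\sqrt{1/4-r_-^2}$. For $w=1/16$ we have $s=\sqrt2/8$, and
$$r_+=0.3684\ldots,\qquad c=0.2734\ldots,\qquad r_-=0.2014\ldots,\qquad a=0.4576\ldots .$$
The points $p_\pm=c+i(\frac12\pm a)$ are symmetric with respect to both $X^+$ and $Z^-$. The map $(z-p_-)/(z-p_+)$ takes the region between $Z^-$ and $X^+$ to a round annulus. The logarithm of the ratio of its radii is
$$h=\log\frac{1/2+a}{r_-}=1.5587\ldots .$$

The radial segments of the annulus pull back to arcs of circles through $p_\pm$. Let $\gamma_\theta$ be the arc to the right of the line $\operatorname{Re}z=c$ whose argument differs by $\theta\in(0,\pi)$ from that of the vertical arc. It lies on the circle with center $c-a\cot\theta+i/2$ and radius $a/\sin\theta$, and it ends on $X^+$ at $c+a\tan(\theta/2)+i/2$. Set
$$\theta_1=2\arctan\frac{r_+-c}{a}=0.4091\ldots,\qquad \theta_2=\frac\pi2+\arcsin(2r_-)=1.9855\ldots .$$

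The circle containing $\gamma_{\theta_1}$ is tangent to $Z^+$ at the vertex $r_++i/2$. Its radius is greater than $a>r_+$, so it encloses $Z^+$. The arcs $\gamma_\theta$ with $\theta>\theta_1$ lie outside this circle. The arc $\gamma_{\theta_2}$ is a quarter of a circle of radius $1/2$. It starts at the vertex $c+r_-$ and stays in the half-strip. None of the arcs meets $Y^-$, since $2w<c$.

Consequently all $\gamma_\theta$ with $\theta_1<\theta<\theta_2$ lie in $Q_w$ and join the required sides. Therefore
$$m(1/16)\ \ge\ \frac{\theta_2-\theta_1}{h}\ >\ \frac{1.985-0.410}{1.559}\ >\ 1 .\qquad\Box$$

**Proof of Proposition 3.2.** The function $m$ is continuous. Every curve from $Z^-$ to $X^+$ crosses the annulus $r_-<|z-c|<1/2$, and $r_-\to0$ as $w\to0$. Hence $m(w)\to0$ as $w\to 0$. By Lemma 3.3, there is $w_0<1/16$ with $m(w_0)=1$.

The lune $\{0\le\arg z\le\pi/2\}$ with vertices $0,1,\infty,i$ also has modulus 1, because $z\mapsto1/\bar z$ exchanges its two pairs of opposite sides. So $Q_{w_0}$ maps conformally onto this lune, with its two points of tangency going to $1$ and $i$. The same holds for $J(Q_{w_0})$. Extending these maps by reflection identifies each boundary component of $N$ with the square structure. $\Box$

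## 4. Tangles with nearly constant skinning maps

In this section we construct tangles that impose an almost square structure on the manifold to which they are attached.

Divide a square into four triangles by its diagonals, and subdivide each of them into $n^2$ triangles in the usual way. Call the result $\Sigma_n$. Its central vertex has degree 4, and its other interior vertices have degree 6. For each side of the square, add a new vertex joined to all vertices on that side. Then join the four new vertices in a cycle. We obtain a simplicial triangulation $\Sigma_n'$ of a disk with four boundary edges.

The triangles of $\Sigma'_n$ can be matched in pairs across interior edges. To see this, complete $\Sigma_n'$ to a triangulated sphere by adding one diagonal outside. The dual graph is cubic and bridgeless, and every edge of such a graph belongs to a perfect matching (Schönberger's theorem; see [LoP]). Choose a matching that pairs the two outer triangles.

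Each pair of triangles of $\Sigma'_n$ forms a quadrilateral with a diagonal. Draw two parallel strands through the quadrilateral, both crossing the diagonal, so that one end lies on each of the four sides. Encircle them by a crossing circle, perpendicular to the projection sphere. This is a fully augmented tangle with four ends. Let $E_n$ be its complement in the ball.

Next we describe the geometry of $E_n$. Cone the boundary of $\Sigma_n'$ to one more vertex. By the Koebe–Andreev–Thurston theorem, the resulting triangulated sphere is the nerve of a circle packing, unique up to Möbius transformations. By uniqueness, the packing inherits the symmetries of the square. Discard the circle of the cone vertex. We may assume that the four boundary vertices of $\Sigma'_n$ give the circles of radius 1 centered at $\pm1\pm i$. They bound an open ideal square $S$ in the unit disk. The vertices of $\Sigma_n$ give disks in $\overline S$, which we call *small*. These are permuted by $z\mapsto iz$, and the central one is centered at $0$.

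Consider the planes over the circles of the packing, over the circles through the three vertices of each triangular interstice, and over the unit circle. They bound an ideal right-angled polyhedron. Double it along the faces of the first kind. The triangular faces double to thrice-punctured spheres, which we glue in pairs according to the matching. This is the Agol–Thurston decomposition of $E_n$ ([La], Appendix; [P]). It gives $E_n$ a hyperbolic structure in which the Conway sphere is totally geodesic.

The corresponding Kleinian group contains the group $G_n$ of all even products of reflections in the circles of the packing. The boundary subgroup $G_0$ is obtained in the same way from the four large circles. It is Fuchsian and independent of $n$, and the quotient of the unit disk by $G_0$ has the square structure. Let $\sigma_n$ be the skinning map of $E_n$.

**Proposition 4.1.** As $n\to\infty$, the maps $\sigma_n$ converge, uniformly on compact sets, to the constant map whose value is the square structure.

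The proof uses two lemmas.

**Lemma 4.2.** The largest radius of a small disk tends to 0 as $n\to\infty$.

**Proof of Lemma 4.2.** Suppose that for infinitely many $n$, some vertex $v$ of $\Sigma_n$ has a disk $D_v$ of radius at least $\varepsilon$. Let $V_j$ be the set of vertices at distance $j$ from $v$ in $\Sigma_n$. Since $\Sigma_n$ consists of four sectors of the triangular lattice, $|V_j|\le Cj$ for an absolute constant $C$.

We choose a band of parallel segments in $\overline S$, of width $\delta=\delta(\varepsilon)>0$. If $v$ is at distance at least $n/2$ from $\partial\Sigma_n$, take the horizontal segments from $D_v$ to $\partial S$. Otherwise $v$ is at distance more than $n/2$ from the central vertex, and hence also from the vertex of the disk $-D_v$. The segment joining the centers of $D_v$ and $-D_v$ stays a definite distance from $\partial S$, because $S$ is open and star-shaped about $0$. In this case take small translates of that segment.

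Two disks met consecutively by a segment are tangent, since all interstices in $S$ are triangles. So each segment of the band meets a disk of $V_j$, for every $1\le j\le n/2$. The diameters of the disks of $V_j$ therefore add up to at least $\delta$. By the Cauchy–Schwarz inequality, their total area is at least $\pi\delta^2/(4Cj)$. For large $n$, the sum over $j$ exceeds the area of $S$, a contradiction. $\Box$

Let $G_\infty$ be the group of even products of reflections in the circles of the regular hexagonal packing of the plane.

**Lemma 4.3.** Let $g$ be a quasiconformal homeomorphism of $\widehat{\mathbb C}$ that fixes $\infty$ and conjugates $G_\infty$ to a group of Möbius transformations. Then $g$ agrees with a map $z\mapsto\lambda z+\mu$ at the centers of all circles of the packing.

**Proof of Lemma 4.3.** Adjoining the translations of the packing to $G_\infty$ gives a geometrically finite group with the same limit set $\Lambda\ne\widehat{\mathbb C}$. By Ahlfors' theorem, $\Lambda$ has measure zero ([Ah]).

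Each component of $\widehat{\mathbb C}-\Lambda$ is a round disk whose stabilizer is a thrice-punctured sphere group. Such a group is rigid, so on the boundary of the disk $g$ agrees with a Möbius transformation. Replace $g$ by these transformations inside the disks, one at a time. Circles are removable for quasiconformal maps, so the dilatation does not increase. In the limit we obtain a quasiconformal map that equals $g$ on $\Lambda$ and is conformal almost everywhere. It is therefore a Möbius transformation.

Finally, $\Lambda$ contains $\infty$. It also contains the reflections of $\infty$ in the circles, which are their centers. $\Box$

**Proof of Proposition 4.1.** Let $\tau_n$ be a bounded sequence in Teichmüller space. It suffices to show that every subsequence of $\sigma_n(\tau_n)$ has a further subsequence converging to the square structure. The deformation of $E_n$ with conformal boundary $\tau_n$ is induced by a $K$-quasiconformal map $f_n$ fixing $0,1,\infty$, with $K$ independent of $n$. After passing to a subsequence, $f_n$ converges uniformly to a quasiconformal map $f$.

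We claim that $f$ is conformal on $S$. Fix a compact set $F\subset S-\{0\}$. By Lemma 4.2, the disks near $F$ are at combinatorial distance tending to infinity from the central vertex and from $\partial\Sigma_n$. The Hexagonal Packing Lemma of [RS] says that if a circle is surrounded by $k$ generations of a combinatorially hexagonal packing, then the ratios of its radius to those of its neighbors tend to 1 as $k\to\infty$, uniformly over such packings.

Take any sequence of triples of mutually tangent disks near $F$. Rescale by similarities so that two of the three centers are at $0$ and $1$. The rescaled packings converge to the regular hexagonal packing. Rescale the target as well, so that the rescaled maps $f_n$ fix $0,1,\infty$. Any limit $g$ of these maps is quasiconformal. It conjugates $G_\infty$ to Möbius transformations, because every element of $G_\infty$ is a limit of rescaled elements of $G_n$. By Lemma 4.3, $g$ fixes the third center too.

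Triangulate a neighborhood of $F$ by joining the centers of tangent disks. Let $\hat f_n$ be the piecewise affine map that agrees with $f_n$ at the centers. The previous paragraph shows that, for large $n$, it preserves orientation on all triangles near $F$, with dilatation tending uniformly to 1. The triangles shrink, so $\hat f_n\to f$ uniformly on $F$. A uniform limit of quasiregular maps with dilatations tending to 1 is holomorphic. Thus $f$ is conformal on $S-\{0\}$, and hence on $S$.

Let $R$ be the reflection in one of the four large circles. It normalizes $G_n$. So the same argument applies to the maps $\overline{f_n\circ R}$, suitably normalized, and shows that $f$ is conformal on $R(S)$. The $G_0$-translates of $S\cup R(S)$ cover the unit disk up to measure zero. Since $f$ conjugates $G_0$ to a Kleinian group, it is conformal on the whole unit disk.

Consequently the quasi-Fuchsian group $fG_0f^{-1}$ uniformizes the square structure on the image of the unit disk. The groups $f_nG_0f_n^{-1}$ converge to it, and uniformize $\sigma_n(\tau_n)$ on the corresponding side. The result follows from the continuity of simultaneous uniformization. $\Box$

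## 5. Lengths of crossing arcs

**Theorem 5.1.** There are infinitely many hyperbolic knots in $S^3$ with a reduced alternating diagram in which some crossing arc has length greater than $\log(48/5)$ with respect to the maximal cusp. The same arc has length greater than $\log16$ with respect to the cusp with unit meridian.

In view of Lemma 2.1, we need a second arc, with a large label. Let $U$ be the rational tangle with four crossings and fraction $\pm2/5$. Joining its two left ends to each other, and its two right ends to each other, gives the standard diagram of the figure-eight knot. In particular, both strands of $U$ run from left to right.

Let $\beta$ be the curve on the boundary sphere of $U$ that separates the left ends from the right ends. The complement of $U\cup\beta$ in the ball has a complete hyperbolic structure of finite volume, bounded by two totally geodesic thrice-punctured spheres. It is the convex core of a cusp group on the boundary of the Riley slice ([KS]). Denote it by $M_U$.

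**Lemma 5.2.** Some arc between the strands of $U$ has a label $w'$ in $M_U$ with $|w'|>3/5$.

**Proof of Lemma 5.2.** The group of $M_U$ is freely generated by two meridians $A,B$, which we normalize as in Section 2. For suitable orientations of these meridians, $\beta$ represents the relator of the two-bridge presentation of the figure-eight knot group. This is $WAW^{-1}B^{-1}$, where $W=A^{-1}BAB^{-1}$. The upper left entry of $W$ is $\rho^2-\rho+1$, and so
$$\operatorname{tr}(WAW^{-1}B^{-1})=2-\rho(\rho^2-\rho+1)^2 .$$
This trace is $\pm2$, because $\beta$ is parabolic. If it is $2$, then $|\rho|=1$. If it is $-2$, then
$$0=\rho(\rho^2-\rho+1)^2-4=(\rho^2+\rho+1)(\rho^3-3\rho^2+5\rho-4).$$
The roots of the quadratic have modulus 1. The cubic is increasing on $\mathbb R$, negative at $1.44$ and positive at $1.5$. The product of its roots is 4, so its two non-real roots have modulus less than $\sqrt{4/1.44}=5/3$. In every case $0<|\rho|<5/3$. $\Box$

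**Proof of Theorem 5.1.** Let $\sigma_N$ be the skinning map of $N$. By Proposition 3.2 and continuity, there is a closed ball $\mathcal B$ in the Teichmüller space of $\partial N$, centered at the square structure, on which the crossing labels have modulus less than $1/16$. The set $\sigma_N(\mathcal B)$ is compact. By Proposition 4.1, for large $n$ the map
$$(\sigma_n\times\sigma_n\times\sigma_n\times\sigma_n)\circ\sigma_N$$
takes $\mathcal B$ into itself. Fix such an $n$. By Brouwer's theorem, the map has a fixed point in $\mathcal B$.

Fill each of the four holes of $N$ with a copy of $E_n$. The result is the complement of a link in $S^3$. By the gluing criterion, it has a complete hyperbolic structure in which the labels $w$ of the two polar crossings satisfy $|w|<1/16$.

The disks bounded by the crossing circles are disjoint thrice-punctured spheres. By [Ad], they are isotopic to totally geodesic ones, and cutting and regluing along such spheres preserves the hyperbolic structures of the pieces. Cut along one of these disks and insert $M_U$. In the diagram, this places $U$ next to the crossing circle, on the two strands passing through it. We may also reglue any of the disks with a half-twist. These operations change neither $|w|$ nor $|w'|$.

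Now perform Dehn filling on all crossing circles, replacing each one by a long twist region. The result is a link in $S^3$. We are free to choose the handedness of each twist region, the parity of its number of crossings, and the handedness of $U$.

We choose the parities so that the link is a knot. Every component passes through a twist region. Regard $U$ as a part of the twist region next to it. The twist regions, together with the edges of the diagram that join them directly, form a connected graph. So if there is more than one component, some twist region involves two different components. Changing its parity merges them. We repeat this until one component remains.

We choose the handedness so that the diagram is alternating. The projection has two alternating assignments of crossings, and we take the one in which $X$ passes over $Y$ at the north pole. In an alternating diagram, the checkerboard coloring and one crossing determine all the others. The eight regions coming from the octants are colored as in the projection $X\cup Y\cup Z$ of the Borromean rings. In the alternating diagram of those rings, the poles are the first and third of the four crossings along $X$. Hence $X$ passes over $Y$ at the south pole as well, as it does in $N$.

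The diagram is reduced. Indeed, the four regions around each pole are distinct, and so are the four regions around each twist region, because $\Sigma_n'$ is simplicial. The crossings of $U$ are not nugatory either.

Finally, let the number of crossings in every twist region tend to infinity, keeping the parities and the handedness. By Thurston's hyperbolic Dehn surgery theorem ([Th]), the knots are eventually hyperbolic, and their holonomies converge to that of the unfilled link. The strict inequalities $|w|<1/16$ and $|w'|>3/5$ therefore hold for all but finitely many of them. The cores of the filling solid tori are geodesics with lengths tending to 0, so infinitely many of these knots are distinct.

By Lemma 2.1, each polar crossing arc has length greater than $\log16$ for the cusp with unit meridian, and greater than $\log(16\cdot\frac35)=\log(48/5)$ for the maximal cusp. $\Box$

## 6. Examples and conclusions

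The constant $\log 8$ already occurs among simple diagrams, as the following standard computation shows.

**Example 6.1.** Consider the two-bridge links with three twist regions, of $p$, $1$ and $q$ crossings, and let $p,q\to\infty$. On a bridge sphere next to the middle crossing, the curves around the two long twist regions become parabolic. With meridians of trace 2, these two curves have trace $-2$. The Fricke relation for the four-punctured sphere then gives $t^2-4t+68=0$ for the trace $t$ of the curve around the middle crossing arc. So $t=2\pm8i$, and the label of this arc has limiting modulus $1/8$. Its length for unit meridians tends to $\log 8$.

The knots of Theorem 5.1 are of a different kind. Their long arcs are forced by the conformal geometry of four large tangles. The proof uses compactness, and gives no estimate for the smallest number of crossings of a counterexample.

The construction also does not produce arbitrarily long arcs. The label in Lemma 3.1 can be arbitrarily small, but the tangles of Section 4 select the value at which the boundary is square. The qualitative part of the conjecture in [FKP] therefore remains open.

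**Conjecture 6.2.** The lengths of crossing arcs in reduced alternating diagrams of hyperbolic knots have a universal upper bound.

By Theorem 5.1, any such bound for the maximal cusp exceeds $\log 9.6$.
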